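\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cB}{{\cal B}}
\newcommand{\cM}{{\cal M}}
\newcommand{\result}[2]{\medskip\noindent{\bf Result #1.} {\em #2}\medskip}

\begin{document}

\title{Neutrino Masses in Any Predictive SUSY GUT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this letter we determine what the family symmetry of an SO(10) SUSY GUT implies for neutrinos when the singlet sector is left arbitrary. The results hold to all orders in the flavon vevs --

(i) For any compact family group we find the exact set of see-saw mass matrices. Either every symmetric matrix occurs, or the neutrino matrix shares one of two textures with all the Yukawa matrices. Abelian and finite groups give no constraint, and U(2) theories with third family mixing fall into exactly three classes.

(ii) With the minimal U(2) vevs, three neutrino oscillations with the measured angles require neutrinos to be Dirac particles. This is true for any number of singlets, of any mass and family spin. Departures are bounded linearly by the active--sterile mixing.

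(iii) With three light singlets the masses obey an exact sum rule, and there is no other constraint. For small charged lepton mixing it gives normal ordering and $0.5\ {\rm meV}<m_1<20$ meV, with $m_1=4.3$ meV at the present best fit if that mixing is neglected.
\end{abstract}

\section{Introduction}

Solar, atmospheric, reactor and accelerator data are now well described by oscillations among three active neutrinos. After the JUNO measurements~\cite{juno}, both mass splittings and two of the angles are known at the percent level~\cite{nufit}. The absolute mass scale is still unknown, and so is the Dirac or Majorana nature of the neutrino.

Grand unified [GUT] models with a family symmetry relate these quantities to the charged fermion masses; see for example \cite{carone,brt,brt2,poh}. Each such model chooses a set of gauge singlet fermions and their couplings. It is then hard to tell which predictions come from the symmetry and which come from this choice.

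The question was raised by Bla\v{z}ek, Raby and Tobe [BRT]~\cite{brt}. Their main conclusion was that a predictive theory of charged fermion masses strongly restricts the neutrinos, in spite of the freedom to add sterile states. Their evidence was one SO(10)$\times$U(2)$\times$U(1) superpotential with three or four light neutrinos, later extended to five~\cite{brt2}. Their preferred solution, small angle solar oscillations into a sterile state, has since been excluded. Here we treat the question in general.

We use the following terms --
\begin{itemize}
\item A {\em charged sector} is a supersymmetric [SUSY] SO(10) theory with a family group, a set of flavon vacuum expectation values [vevs], and non-singular Yukawa matrices, including the Dirac neutrino matrix.
\item A {\em neutrino sector} is any set of further superfields with any invariant superpotential. It may contain new vevs in one dimensional representations of the family group, like the $\overline{16}$ and the $\mu$ parameters of BRT. It may not contain new non-abelian flavons.
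\item A {\em prediction of the symmetry} is an exact relation which holds for every neutrino sector and all values of its couplings.
\end{itemize}

{\em We find all such predictions for see-saw masses. The conclusion of BRT turns out to fail for abelian and finite groups. For their own U(2) vevs it holds in a much stronger form: no neutrino sector gives three Majorana neutrinos with the observed mixing.}

The closest earlier work is that of Hall and Weiner~\cite{hw}. They noted that with the minimal U(2) vevs a Majorana matrix polynomial in the flavons has a zero eigenvalue to all orders. They then studied a see-saw with three right-handed neutrinos, one of which stays light and makes $\nu_\mu$ pseudo-Dirac. Carone and Hall~\cite{carone} lifted the zero with an extra vev. Linster and Ziegler~\cite{lz} found that Majorana masses fit poorly in a non-SUSY U(2) model with three singlets. They obtained good numerical fits by assuming Dirac masses. The two zero Majorana texture which appears below is $A_2$ of ref.~\cite{fgm}, and it was studied in the U(2) context in \cite{llz}. These papers treat particular singlet sectors.

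Our tools are holomorphic zeros~\cite{lns} and the invariance of a superpotential under the complexified symmetry group~\cite{complex}. That certain textures survive the see-saw is known~\cite{branco}. For spurions accompanied by their conjugates, the all orders problem was solved by Grinstein et al.~\cite{saturation}. To our knowledge the holomorphic classification, the statements for arbitrary sterile neutrinos, and the Dirac sum rule are new.

Section 2 sets up the theory and classifies its Yukawa matrices. Section 3 treats the neutrinos, first with heavy singlets only and then with light ones, and compares with data. Section 4 summarizes the results and their limits.

\section{An SO(10)$\times G$ theory}

The families $16_i$ transform in a three dimensional unitary representation $\rho$ of a compact Lie group $G$. We include in $G$ all U(1), discrete and R symmetries. Let $K$ be the commutator subgroup of $G$. Every one dimensional representation of $G$ is trivial on $K$, so $\det\rho=1$ on $K$. For $G={\rm U(2)}\times{\rm U(1)}^n$ we have $K={\rm SU(2)}$.

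The flavons $\Phi$ are the fields with vevs which are not $K$ singlets, and we write $\langle\Phi\rangle=v$. As in BRT, we take them to be SO(10) singlets. The Higgs doublets and all SO(10) breaking vevs are $K$ singlets. We assume that matter parity is conserved and that fermion masses come from the superpotential. We also assume that the heavy charged fields have a non-singular mass matrix among themselves, so that the light families can be labeled by the $16_i$. The K\"ahler potential is arbitrary unless stated otherwise.

Call a $3\times3$ matrix $B(\Phi)$ a {\em covariant} if it is polynomial in $\Phi$ and
\begin{equation}
B(g\Phi)=\rho(g)^{-T}\,B(\Phi)\,\rho(g)^{-1},\qquad g\in K .
\label{cov}
\end{equation}
By holomorphy this also holds for $g$ in the complexification of $K$. Define the linear space
\begin{equation}
\cB=\{\,B(v):\ B\ \mbox{a covariant}\,\}.
\end{equation}
The transpose of a covariant is a covariant. Since $\det\rho=1$, the adjugate ${\rm adj}\,B=(\det B)\,B^{-1}$ transforms like $B^{-1}$, so $B_1\,({\rm adj}\,B_2)\,B_3$ is a covariant too. Hence for $B,B_1,B_2,B_3\in\cB$ with $B_2$ non-singular,
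\begin{equation}
B^T\in\cB,\qquad B_1B_2^{-1}B_3\in\cB .
\label{closure}
\end{equation}

Now integrate out any collection of complete $G$ multiplets whose mass matrix $M_H(\Phi)$ is non-singular at $v$. The superpotential receives only tree level contributions~\cite{nonren}. The vertices are invariant, and each propagator is ${\rm adj}\,M_H/\det M_H$. The determinant lies in a one dimensional representation of $G$, so it is $K$ invariant. Each diagram bilinear in the families is therefore a covariant divided by a $K$ invariant which does not vanish at $v$. Its value lies in $\cB$. So does any convergent sum of diagrams, since $\cB$ is finite dimensional.

Thus {\em the Yukawa matrices $Y_u,Y_d,Y_e,Y_\nu$ and the Majorana matrix $m_\nu$ of the left-handed neutrinos all lie in $\cB$.} The heavy masses may themselves come from flavon vevs. This is the case in which a see-saw can fill the holomorphic zeros of an abelian symmetry, but it cannot lead out of $\cB$.

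\subsection{Results for Charged Fermion Masses and Mixing Angles}

\result{1}{Either $\cB$ contains all $3\times3$ matrices, or there is a basis, not necessarily orthogonal, in which all its elements have the same one of the two forms
\begin{equation}
{\rm (a)}\ \begin{pmatrix}*&0&0\\0&*&*\\0&*&*\end{pmatrix},\qquad
{\rm (b)}\ \begin{pmatrix}0&*&0\\ *&*&*\\0&*&*\end{pmatrix}.
\label{forms}
\end{equation}}

To prove this, take a non-singular $Y\in\cB$, such as $Y_u$. By eqn.~\ref{closure}, $Y^{-1}\cB$ is an algebra containing the unit matrix. Burnside's theorem~\cite{burnside} states that such an algebra of complex matrices is the full matrix algebra unless it leaves a proper non-zero subspace $E$ invariant. In the latter case $BE\subset YE$ for every $B\in\cB$.

We claim that there are then non-zero vectors $x$ and $f$ with
\begin{equation}
Bx\propto f,\qquad B^Tx\propto f\qquad\mbox{for all }B\in\cB .
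\label{common}
\end{equation}
If $\dim E=1$, take $x\in E$ and $f=Yx$. If $\dim E=2$, choose $x$ with $x^TYE=0$. Then $x^TBE=0$ for all $B$, so $B^Tx$ is proportional to the vector $f$ defined by $f^TE=0$. In either case the other half of eqn.~\ref{common} follows because $\cB$ is closed under transposition.

Take $x$ as the first basis vector. If $f^Tx\neq0$, choose the other two in the plane $f^Ty=0$. This gives form (a). If $f^Tx=0$, choose the third basis vector in that plane and the second outside it. This gives form (b) and completes the proof.

Eqn.~\ref{common} is a test which can be applied to the Yukawa matrices of any model. If they fail it, $\cB$ is the full space. Both forms occur. For (a), take $K={\rm SU(3)}$ with two generic symmetric flavons. These can be diagonalized together by a complex congruence. They are then fixed by ${\rm diag}(1,-1,-1)\in{\rm SL}(3,\mathbb C)$, and hence so is every element of $\cB$. The basis is not orthogonal, so quark mixing need not vanish. Form (b) is the familiar U(2) texture~\cite{u2}.

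\result{2}{Suppose that $G$ is abelian or finite, or that each flavon has a conjugate partner with the conjugate vev. If the quark masses are non-degenerate and no CKM element vanishes, then $\cB$ contains all matrices.}

The first step is a version of the saturation theorem of ref.~\cite{saturation}. Let $K_v\subset K$ be the subgroup fixing $v$, and let $B_0$ be any $K_v$ invariant matrix. The map $gv\mapsto\rho(g)^{-T}B_0\,\rho(g)^{-1}$ is well defined and continuous on the orbit of $v$. Polynomials approximate it uniformly, by interpolation if $K$ is finite and by the Stone--Weierstrass theorem if conjugates are present. Averaging over $K$ turns these polynomials into covariants whose values at $v$ tend to $B_0$. Thus $B_0\in\cB$.

Now any $g\in K_v$ is an unbroken symmetry. On the quark doublets it is diagonal in both the up and the down mass basis, so $\rho(g)$ is a phase $\omega$ times the unit matrix. Invariance of $Y_u$ gives $\omega^2=1$, and $\det\rho=1$ gives $\omega^3=1$. Hence $\omega=1$ and every matrix $B_0$ is allowed, as claimed.

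For U(2) we can list all possibilities, whatever the flavon representations.

\result{3}{Let $K={\rm SU(2)}$ with families $16_a\oplus16_3$, $a=1,2$, and let some Yukawa matrix mix $16_3$ with $16_a$. After an SU(2) rotation, $\cB$ is exactly one of the three spaces in table~\ref{t:classes}.}

\begin{table}[t]
\caption{{\bf The three classes of U(2) theories.} The second column refers to the flavons $\phi^a$, $S^{ab}$, $A^{ab}$ of BRT, in the basis $\phi^1=0$.}
\label{t:classes}
\begin{center}
\begin{tabular}{|c|l|l|l|}
\hline
Class & Vevs & Conditions defining $\cB$ & Majorana matrix\\
\hline
I & $S^{11}=S^{12}=0$ & $B_{11}=B_{13}=B_{31}=0$, & $m_{11}=m_{12}=m_{13}=0$\\
 & & $B_{12}=-B_{21}$ & \\
II & $S^{11}=0$, $S^{12}\neq0$ & $B_{11}=B_{13}=B_{31}=0$ & $m_{11}=m_{13}=0$\\
III & $S^{11}\neq0$ & none & arbitrary\\
\hline
\end{tabular}
\end{center}
\end{table}

A covariant splits into two singlets (the 33 entry and the antisymmetric 12 entry), two doublets and a triplet. The singlets are arbitrary. Let $\cal D$ and $\cal T$ be the spaces of values of doublet and triplet covariants. Symmetrized products of two doublets lie in $\cal T$. Also $T^{ab}\epsilon_{bc}d^c$ lies in $\cal D$ for $T\in\cal T$ and $d\in\cal D$.

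By assumption ${\cal D}\neq0$. If $\dim{\cal D}=2$, the products span all triplets and we have class III. If $\dim{\cal D}=1$, rotate it to the direction $(0,1)$. The contraction then forces $T^{11}=0$, and the product makes $T^{22}$ arbitrary. We have class I if $T^{12}$ vanishes on $\cal T$, and class II otherwise. This proves the result.

Consider now the flavons of BRT, with $\phi^2\neq0$. If $S^{11}\neq0$, the doublets $\phi$ and $S\epsilon\phi$ are independent, which gives class III. The extra vev used in \cite{carone,brt} to fit three neutrinos also gives class III, for the same reason.

If $S^{11}=0$, apply the element of SL$(2,\mathbb C)$ with $\phi^2\to t\phi^2$. All vevs stay finite as $t\to0$, while $B_{11}$ scales as $t^{-2}$ and $B_{13},B_{31}$ as $t^{-1}$. These entries must therefore vanish.

Finally, the {\em minimal} vevs $\phi^2$, $S^{22}$, $A^{12}$ break the unitary group U(2) completely. They are nevertheless fixed by the complex transformation
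\begin{equation}
16_1\to16_1+z\,16_2 ,\qquad z\in\mathbb C .
\label{shear}
\end{equation}
Its generator $J$ has the single entry $J_{12}=1$. Every $B\in\cB$ obeys $J^TB+BJ=0$, and these are the class I conditions.

We must still normalize the fields canonically. Let $Z$ be the K\"ahler metric of a given multiplet, including renormalization group running. Orthonormalize the basis in the order $1,3,2$, and call the resulting {\em family basis} $e_1,e_2,e_3$. This preserves the three zeros of classes I and II. In class I the generator becomes
\begin{equation}
J=n\,e_1e_2^\dagger,\qquad n^2=Z_{11}\,(Z^{-1})_{22},
\label{Jn}
\end{equation}
and the last condition reads $n_LY_{12}+n_{\bar e}Y_{21}=0$ for charged leptons. For canonical kinetic terms $n=1$.

The zeros limit the charged lepton mixing. Write $Y_e=U_e^*\,{\rm diag}(y_e,y_\mu,y_\tau)\,U_R^\dagger$, with doublets on the left, and define
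\begin{equation}
w=\left|\frac{Y_{12}}{Y_{21}}\right|,\qquad c=\frac{|Y_{33}|}{y_\tau},\qquad
\cos\theta_e=|(U_e)_{1e}|,\qquad\cos\theta_\mu=|(U_e)_{2\mu}| .
\end{equation}
The determinant gives $|Y_{12}Y_{21}|=y_ey_\mu/c$. The first row of $Y_e$ has norm $|Y_{12}|$, and $Y_e^{-1}e_2$ has norm $1/|Y_{21}|$. Thus
\begin{equation}
\sum_\alpha|(U_e)_{1\alpha}|^2y_\alpha^2=\frac wc\,y_ey_\mu,\qquad
\sum_\alpha\frac{|(U_e)_{2\alpha}|^2}{y_\alpha^2}=\frac{wc}{y_ey_\mu}.
\end{equation}
Drop positive terms, and bound $|(U_e)_{2\tau}|\,y_\tau$ by the norm of the second row. We obtain
\begin{equation}
\sin^2\theta_e\le\frac wc\,\frac{y_e}{y_\mu},\qquad
\sin^2\theta_\mu\le wc\,\frac{y_e}{y_\mu}+\frac1{y_\tau^2}\sum_j|Y_{2j}|^2 .
\label{angles}
\end{equation}
These are exact versions of the usual estimates~\cite{lz}, with $y_e/y_\mu=4.75\cdot10^{-3}$~\cite{running}.

In class I, $w=1$ up to wave function corrections. In the BRT fit the entries $Y_{21},Y_{22},Y_{23},Y_{32}$ have moduli $0.003$, $0.033$, $0.136$, $0.115$ in units of $Y_{33}$. Hence $c>0.98$ and
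\begin{equation}
\sin\theta_e\le0.07,\qquad\sin\theta_\mu\le0.16 .
\label{small}
\end{equation}
We call eqn.~\ref{small} {\em small mixing}. The quark sector of that fit is no longer acceptable, since $|V_{ub}/V_{cb}|$ exceeds $\sqrt{m_u/m_c}$. The known repair keeps the class I texture and adds a large right-handed down quark rotation~\cite{rrrv,lz}. With SU(5) relations this gives $c\approx0.7$ and a large $\theta_\mu$. To cover both cases, our general results assume only
\begin{equation}
w/c\le4,\qquad\mbox{which implies}\quad\sin\theta_e<0.138 .
\label{weak}
\end{equation}

\section{Neutrino Masses and Mixing Angles}

Let $U_{\alpha i}$, $\alpha=e,\mu,\tau$, be the usual mixing matrix. Let $U_{1i},U_{2i},U_{3i}$ be the components of the same states in the family basis. The angle between complex lines obeys the triangle inequality, so
\begin{equation}
\bigl|\arcsin|U_{1i}|-\arcsin|U_{ei}|\bigr|\le\theta_e,\qquad
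\bigl|\arcsin|U_{2i}|-\arcsin|U_{\mu i}|\bigr|\le\theta_\mu .
\label{triangle}
\end{equation}
At $3\sigma$ the smallest element in the electron row is $|U_{e3}|\ge0.144$~\cite{nufit}. With eqn.~\ref{weak} this gives
\begin{equation}
U_{1i}\neq0\qquad\mbox{for } i=1,2,3 .
\label{overlap}
\end{equation}
This is the essential input from experiment, and it rests on the measurement of $\theta_{13}$. The ranges for small mixing are in table~\ref{t:ranges}.

\begin{table}[t]
\caption{{\bf Lepton mixing in the family basis.} The data are the $3\sigma$ ranges of ref.~\cite{nufit} (ATM-IC23 analysis). The last column follows from eqns.~\ref{small} and \ref{triangle}.}
\label{t:ranges}
\begin{center}
\begin{tabular}{|c|c||c|c|}
\hline
Observable & Data & Element & Range\\
\hline
$|U_{e2}|$ & 0.530 -- 0.560 & $|U_{12}|$ & 0.469 -- 0.617\\
$|U_{e3}|$ & 0.144 -- 0.155 & $|U_{13}|$ & 0.074 -- 0.224\\
$|U_{\mu1}|$ & 0.259 -- 0.495 & $|U_{21}|$ & 0.101 -- 0.628\\
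$|U_{\mu2}|$ & 0.484 -- 0.677 & $|U_{22}|$ & $\ge0.337$\\
$|U_{\mu3}|$ & 0.656 -- 0.754 & $|U_{23}|$ & $\ge0.526$\\
\hline
\end{tabular}
\end{center}
\end{table}

\subsection{Three neutrinos}

Suppose first that all singlets are heavy and can be integrated out.

\result{4}{For a given charged sector, the matrices $m_\nu$ produced by all possible heavy neutrino sectors are exactly the symmetric elements of $\cB$.}

We have already shown that $m_\nu\in\cB$. For the converse, let $B\in\cB$ be symmetric. Choose covariants $B(\Phi)=B(\Phi)^T$ and $Y(\Phi)$ with values $B$ and $Y_\nu$, and form
\begin{equation}
M(\Phi)={\rm adj}\,Y\;B\;({\rm adj}\,Y)^T .
\end{equation}
Since $G/K$ is abelian, $M$ is a finite sum of terms $M^{(r)}$, each covariant under $G$ up to a one dimensional representation. Add SO(10) singlets $N^i$ in the representation dual to $\rho$, a $\overline{16}$, and singlets $\sigma_r$ which cancel these charges. The superpotential
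\begin{equation}
W\supset\overline{16}\;N^i\,16_i+\frac12\sum_r\sigma_r\,N^iM^{(r)}_{ij}(\Phi)\,N^j
\end{equation}
is then invariant. Give $\overline{16},N,\sigma_r$ the charges $1,-1,2$ under a new U(1), with all old fields neutral. The new vevs have positive charge, so they cannot enter the charged sector.

Set $\langle\sigma_r\rangle=\sigma$, and let $\overline{16}$ have the vev $V_{16}$ in the right-handed neutrino direction. With $m_D=Y_\nu\langle H_u\rangle$, the double see-saw~\cite{mv} gives
\begin{equation}
m_\nu=\frac{\sigma}{V_{16}^2}\,m_D\,M(v)\,m_D^T
=\frac{\sigma\,\langle H_u\rangle^2(\det Y_\nu)^2}{V_{16}^2}\;B .
\end{equation}
The prefactor can be set to one by the choice of $\sigma$. Any other allowed couplings of the neutrino sector may be included, and this value of $m_\nu$ is reached where they vanish. This proves the converse.

By Result 1, a family symmetry therefore imposes on $m_\nu$ either no condition or at least two complex conditions. By Result 2, abelian and finite groups impose none. The neutrino predictions of such models come from the chosen singlet sector and its charges. The same is true of class III.

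In class I the first row of $m_\nu$ vanishes, so $e_1$ is a massless eigenstate. This contradicts eqn.~\ref{overlap}, and no see-saw can help. The cause is the condition $B_{12}=-B_{21}$, which also underlies the successful relation $|V_{us}|\approx\sqrt{m_d/m_s}$.

In class II we have $m_\nu e_1=m_{21}e_2$, where $m_{21}\neq0$ by the argument just given. With $U^Tm_\nu U={\rm diag}(m_i)$ this reads
\begin{equation}
m_i\,U_{1i}^*=m_{21}\,U_{2i}\,.
\label{A2}
\end{equation}
A massless state $i$ would need $U_{2i}=0$. If there is none, summing squares gives $R=1$, where
\begin{equation}
R\equiv\Bigl(\sum_im_i^2\,|U_{1i}|^2\Bigr)\Bigl(\sum_i\frac{|U_{2i}|^2}{m_i^2}\Bigr).
\label{R}
\end{equation}
We will meet the same quantity for Dirac neutrinos.

\subsection{Neutrino oscillations [3 active + any number of sterile]}

We now take the minimal vevs and allow any number of singlets, with any masses and in any SU(2) representations. A multiplet may be partly heavy and partly light, as in \cite{hw}. We keep all such multiplets in the full symmetric mass matrix $\cM$, written in a canonical basis.

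The argument of section 2 shows that $\cM$ is invariant under eqn.~\ref{shear}. Thus
\begin{equation}
J^T\cM+\cM J=0,\qquad J=n\,e_1e_2^\dagger\oplus J_s ,
\label{ward}
\end{equation}
where $J_s$ acts on the singlets. For canonical kinetic terms $J_s$ is the usual spin ladder operator. We write $\|\cdot\|$ for the vector and operator norms.

Eqn.~\ref{ward} says that $\cM J$ is antisymmetric, so $\psi^T\cM J\psi=0$ for every vector $\psi$. A Majorana eigenstate satisfies $\cM\psi=m\psi^*$. If $m\neq0$ we obtain the selection rule
\begin{equation}
\psi^\dagger J\psi=0 .
\label{selection}
\end{equation}
The active and sterile parts of this expectation value must cancel. Take canonical kinetic terms and singlets of family spin at most $j$. The sterile part is then at most $j\,s$ in modulus, where $s$ is the sterile fraction of the state. Hence
\begin{equation}
j\,s\ge|e_1^\dagger\psi|\;|e_2^\dagger\psi| .
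\end{equation}
For example, let $j=1/2$ and let the active part of $\psi$ point along the observed $\nu_2$. For small mixing, table~\ref{t:ranges} gives $s/(1-s)\ge2\,(0.469)(0.337)$. Such a Majorana state is at least 24\% sterile.

Suppose instead that all the singlets kept in $\cM$ have family spin zero. Then $J_s=0$, and eqn.~\ref{ward} gives $\cM e_1=0$. Whatever their number, the vacuum survival probability obeys $P(\nu_e\to\nu_e)\ge\cos^22\theta_e$. This is $0.98$ for small mixing and above $0.92$ under eqn.~\ref{weak}, in conflict with JUNO.

The four neutrino fit of BRT is of this type and provides a check. Its three massive states have $|U_{ei}/U_{\mu i}|=0.070,\ 0.069,\ 0.069$. These are the values $\approx\sqrt{m_e/m_\mu}$ expected for states orthogonal to $e_1$.

To treat all cases together we need a definition of three neutrino oscillations which allows for sterile admixtures. Choose three disjoint windows in mass squared. Let $\psi_1,\psi_2,\psi_3$ be unit vectors, each built from eigenvectors of $\cM^\dagger\cM$ in its own window. Let $\eta<1$ be the largest norm of the sterile part of a unit vector in their span. Define
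\begin{equation}
U_{ai}=e_a^\dagger\psi_i,\qquad\hat m_i=\psi_i^T\cM\psi_i,\qquad\bar m=\max_i\|\cM\psi_i\| .
\end{equation}
The standard picture is $\eta=0$ with windows of zero width. Here $\hat m_i$ is the Majorana mass of $\psi_i$. Its modulus is $m_i$ for a Majorana neutrino and zero for a Dirac neutrino.

\result{5}{For the minimal U(2) vevs and any neutrino sector,
\begin{equation}
\Bigl(\sum_i|\hat m_i\,U_{1i}|^2\Bigr)^{1/2}\le\eta\,\bar m\left(1+\frac{2\,\|J_s\|}{n\sqrt{1-\eta^2}}\right).
\label{stab}
\end{equation}
In the standard picture, with eqn.~\ref{weak}, every massive active neutrino is therefore exactly Dirac.}

Let $\Psi$ be the matrix with columns $\psi_i$, and let $P=\Psi\Psi^\dagger$. In the mass basis $\cM$ is diagonal, and the $\psi_i$ involve disjoint sets of basis vectors. Therefore $\Psi^T\cM\Psi={\rm diag}(\hat m_i)$ and $\|\cM\Psi\|=\bar m$. The span of the $\psi_i$ and the active space both have dimension three. So $\|(1-P)e\|\le\eta$ for every active unit vector $e$.

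The matrix $\Psi^T\cM J\Psi$ is antisymmetric. It equals $n\,ab^T+\Delta$, where
\begin{equation}
a=\Psi^T\cM e_1,\qquad b^T=e_2^\dagger\Psi,\qquad\Delta=\Psi^T\cM J_s\Psi .
\end{equation}
Here $\|b\|\ge\sqrt{1-\eta^2}$ and $\|\Delta\|\le\bar m\,\|J_s\|\,\eta$. Antisymmetry gives
\begin{equation}
n\,(ab^T+ba^T)=-(\Delta+\Delta^T).
\end{equation}
Let $\hat b=b/\|b\|$. Acting on $\hat b^*$, the left side gives $n\|b\|\,(a+\hat b\,\hat b^\dagger a)$, whose norm is at least $n\|a\|\|b\|$. Thus
\begin{equation}
\|a\|\le\frac{2\,\bar m\,\|J_s\|\,\eta}{n\sqrt{1-\eta^2}} .
\end{equation}
Finally, $a$ differs from the vector with components $\hat m_iU_{1i}^*$ by $\Psi^T\cM(1-P)e_1$. The norm of this difference is at most $\bar m\eta$, which proves eqn.~\ref{stab}.

For $\eta=0$, eqns.~\ref{stab} and \ref{overlap} give $\hat m_i=0$ for all $i$. The active block of $\cM$ then vanishes. If $\psi_i$ has a definite mass $m_i\neq0$, the unit vector $s_i=(\cM\psi_i)^*/m_i$ is purely sterile and satisfies $\cM s_i=m_i\psi_i^*$. So $\psi_i$ and $s_i$ form a Dirac fermion, as claimed.

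We did not assume lepton number conservation. Mixed spectra, with some Dirac and some Majorana states~\cite{mixed}, are excluded as well. In the standard picture, neutrino exchange cannot induce neutrinoless double beta decay. Windows of non-zero width allow pseudo-Dirac pairs. For singlets of family spin at most $1/2$ with canonical kinetic terms, the right side of eqn.~\ref{stab} is about $3\eta\bar m$.

\subsection{Six neutrinos}

We stay in the standard picture and ask what else the minimal vevs predict.

\result{6}{A massless active state $i$ must have $U_{2i}=0$. If all three states are massive, then $R\le\|J_s\|^2/n^2$, with equality if only three singlets remain in $\cM$. For three singlets and canonical kinetic terms this is
\begin{equation}
\Bigl(\sum_im_i^2\,|U_{1i}|^2\Bigr)\Bigl(\sum_i\frac{|U_{2i}|^2}{m_i^2}\Bigr)=1 .
\label{sumrule}
\end{equation}
Conversely, all non-zero masses and mixings obeying eqn.~\ref{sumrule} are realized in the SO(10)$\times$U(2)$\times$U(1)$^n$ theory.}

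Let $D$ be the active--sterile block of $\cM$, in the family basis. That block of eqn.~\ref{ward} is
\begin{equation}
n\,e_2e_1^TD+DJ_s=0 .
\label{block}
\end{equation}
A massless state has $\psi_i^TD=0$, so $U_{2i}\,e_1^TD=0$. By eqn.~\ref{overlap} we have $e_1^TD\neq0$, and hence $U_{2i}=0$.

If there is no massless state, write $D=D_0\Sigma^\dagger$. Here $D_0=U^*{\rm diag}(m_i)$, and $\Sigma$ has the orthonormal columns $s_i$. Eqn.~\ref{block} gives
\begin{equation}
\Sigma^\dagger J_s\Sigma=n\,X,\qquad X=-(D_0^{-1}e_2)(e_1^TD_0),\qquad\|X\|^2=R .
\end{equation}
This proves the inequality. With three singlets $\Sigma$ is unitary, so equality holds and $J_s$ has rank one. The singlets then form a doublet and a singlet of SU(2), and $\|J_s\|=n=1$ for canonical kinetic terms.

For the converse, note that $X$ has rank one and $X^2=0$. If $R=1$, there is therefore a unitary $Q$ with $X=Q\,e_1e_2^T\,Q^\dagger$. Then $D=D_0Q$ satisfies $e_2e_1^TD+D\,e_1e_2^T=0$, so it is a class I matrix.

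It remains to generate an arbitrary class I matrix $D$. We keep the singlets $N_a,N_3$ of BRT and their coupling to the $\overline{16}$, and add $\bar N_a,\bar N_3$ with
\begin{eqnarray}
W&\supset&\overline{16}\,(N_a\chi^a+N_3\,16_3)+\frac1{M_0}N_a\,(\mu_AA^{ab}+\mu_SS^{ab})\,\bar N_b\nonumber\\
&&+\ \frac{\phi^a}{M_0}\,(\mu_1N_a\bar N_3+\mu_2N_3\bar N_a)+\mu_3N_3\bar N_3 .
\end{eqnarray}
Here $\chi^a$ is their heavy Froggatt--Nielsen $16$. The $\mu$'s are spurions with the required U(1) charges, like the $\sigma_r$ above. We give $N,\bar N,\overline{16}$ the charges $1,-1,-1$ under a further U(1). This charge minus $B-L$ is unbroken, and it forbids all Majorana masses.

The first term gives a $\bar\nu$--$N$ mass matrix $V$, which is a non-singular element of $\cB$~\cite{brt}. The other terms give an arbitrary $N$--$\bar N$ matrix $\tilde\mu\in\cB$. Integrating out $\bar\nu$ and $N$, we find
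\begin{equation}
D=-m_D\,(V^T)^{-1}\,\tilde\mu .
\end{equation}
By eqn.~\ref{closure}, the map from $\tilde\mu$ to $D$ is a bijection of $\cB$. This completes the proof.

As in BRT, the hierarchy of $m_D$ cancels against that of $V$. For $V_{16}\sim10^{15}$ GeV, the atmospheric scale corresponds to entries of $\tilde\mu$ of a few hundred GeV.

For small mixing, table~\ref{t:ranges} shows that no $U_{2i}$ vanishes. All three neutrinos are then massive, and each needs a sterile partner. {\em At least six light neutrinos are required, and six are enough.}

\subsection{The lightest neutrino mass}

The relation $R=1$ holds for Majorana neutrinos in class II, with any K\"ahler potential. It also holds for Dirac neutrinos in class I, with three singlets and canonical kinetic terms. With additional singlets of family spin 0 or $1/2$ the latter becomes $R\le1$. We now solve it.

For normal ordering put $x=m_1^2$, $\Delta_i=m_i^2-m_1^2$ and $h_a=\sum_i|U_{ai}|^2\Delta_i$. Then
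\begin{eqnarray}
(x+\Delta_2)(R-1)&=&|U_{21}|^2h_1\Bigl(1+\frac{\Delta_2}x\Bigr)+|U_{22}|^2(h_1-\Delta_2)\nonumber\\
&&-\ |U_{23}|^2(\Delta_3-h_1)\,\frac{x+\Delta_2}{x+\Delta_3}.
\label{mono}
\end{eqnarray}
If $U_{21}\neq0$, the right side decreases strictly from $+\infty$ to $h_1-h_2$ as $x$ increases. So {\em the sum rule has a solution if and only if $h_2>h_1$, and it then fixes $m_1$ uniquely.} This applies for any $\theta_\mu$.

Now assume small mixing. At $3\sigma$~\cite{nufit}, $\Delta_2$ lies between 72 and 77 meV$^2$. For normal ordering $\Delta_3$ lies between 2469 and 2563 meV$^2$, and for inverted ordering $m_1^2-m_3^2>2380$ meV$^2$.

Consider inverted ordering first. The Cauchy--Schwarz inequality gives
\begin{equation}
R\ge\frac{\sum_im_i^2|U_{1i}|^2}{\sum_im_i^2|U_{2i}|^2}.
\end{equation}
The numerator exceeds the denominator by at least
\begin{equation}
(|U_{23}|^2-|U_{13}|^2)(m_1^2-m_3^2)-\Delta_2>(0.225\cdot2380-77)\ {\rm meV}^2>0 .
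\end{equation}
Hence $R>1$, and inverted ordering is excluded.

For normal ordering, table~\ref{t:ranges} gives $29<h_1<158$ in meV$^2$, while $h_2>0.276\cdot2469>h_1$. A solution therefore exists. From $R\le1$ we get $m_1^2\ge|U_{21}|^2h_1>0.29$ meV$^2$.

For the upper bound we use $|U_{21}|^2\le0.395$ and $|U_{23}|^2\ge0.276$. At $x=400$ meV$^2$ these give
\begin{equation}
R\le558\left(\frac{0.395}{400}+\frac{0.329}{472}+\frac{0.276}{2869}\right)<0.994 ,
\end{equation}
so the root of eqn.~\ref{mono} lies below this point. We conclude that
\begin{equation}
\mbox{the ordering is normal},\qquad0.5\ {\rm meV}<m_1<20\ {\rm meV},\qquad\sum_im_i<97\ {\rm meV}.
\label{window}
\end{equation}
The ordering and the lower bound need only $R\le1$. Normal ordering is also favored by the data, with $\Delta\chi^2$ between 2 and 14 depending on the atmospheric samples used~\cite{nufit}.

The width of the window comes mostly from the unknown charged lepton rotation. To find a central value we neglect this rotation and use the best fit of ref.~\cite{nufit},
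\begin{equation}
(\sin^2\theta_{12},\ \sin^2\theta_{23},\ \sin^2\theta_{13},\ \delta)=(0.3039,\ 0.480,\ 0.0224,\ 207^\circ),
\end{equation}
with $\Delta_2=74.51$ and $\Delta_3=2514$ meV$^2$. Then $h_1=78.45$ meV$^2$ and $|U_{2i}|^2=(0.1042,\ 0.4265,\ 0.4692)$. With $x$ in meV$^2$, the sum rule becomes
\begin{equation}
\frac{8.18}{x}+\frac{1.68}{x+74.51}=\frac{1143}{x+2514}.
\end{equation}
Its solution is $x=18.9$, which gives
\begin{equation}
(m_1,\ m_2,\ m_3)=(4.3,\ 9.7,\ 50.3)\ {\rm meV},\qquad\sum_im_i=64\ {\rm meV}.
\end{equation}
As $\delta$ varies from $\pi$ to $0$, $m_1$ rises from 4.2 to 6.5 meV. By Result 6, the Dirac theory reproduces all five measured oscillation parameters for any $\delta$. In class II, eqn.~\ref{A2} imposes further conditions, which are discussed in \cite{fgm,llz}.

\section{Conclusion}

We have found what the family symmetry of a SUSY GUT predicts for neutrinos independently of the singlet sector. The possible see-saw matrices are exactly the symmetric elements of the space $\cB$ which contains the Yukawa matrices. This space is either unrestricted or has one of two textures. Abelian and finite groups lead to no restriction. The minimal U(2) vevs leave a complex transformation unbroken, and for any singlet sector this forces the three observed neutrinos to be Dirac particles. With three light singlets their masses obey eqn.~\ref{sumrule} and nothing more. An observation of neutrinoless double beta decay through light neutrino exchange would thus exclude the minimal U(2) theory with standard oscillations, whatever its singlets.

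These results have limits. They concern exact relations, and the couplings needed to reach a given matrix in Result 4 need not be of order one. We have taken the flavon vevs as given. If conjugate flavons also couple to matter, Result 2 applies instead. We have neglected masses induced by SUSY breaking, through K\"ahler operators~\cite{kahler} or sparticle loops, since these are not holomorphic. Finally, we have not made a new fit to the charged fermions. The numerical window of eqn.~\ref{window} assumes small charged lepton mixing, whereas the Dirac nature of neutrinos and the sum rule also hold in the variants with large $\theta_\mu$ that fit the CKM matrix.

\end{document}
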